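\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{The Lower-Class Problem}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[The Lower Classes of L\'evy's Modulus]{A Tandem Queue, and the Lower Classes of L\'evy's Modulus of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion, modulus of continuity, integral tests, Shepp statistic}
\subjclass[2020]{60G17, 60F15, 60G70, 60J65}

\begin{document}
\begin{abstract}
We characterize the lower classes of L\'evy's modulus of continuity by an integral test, and do the same for the Cs\"org\H{o}--R\'ev\'esz increments over a wide range of windows. The test depends on a constant of Zholud, which we show to be $\sqrt2$.
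\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $W$ be a standard Brownian motion, and set
\begin{equation}
D(T,a):=\sup\left\{|W(t)-W(s)|:\ 0\le s\le t\le T,\ t-s\le a\right\}.
\end{equation}
Then $\omega(h):=D(1,h)$ is the modulus of continuity of $W$ on $[0,1]$, and the theorem of L\'evy (1937) states that
\begin{equation}
\lim_{h\downarrow0}\frac{\omega(h)}{(2h\log(1/h))^{1/2}}=1\quad\text{almost surely.}
\end{equation}
Since this is a limit, it can be refined from above and from below. The refinement from above is due to Chung, Erd\H{o}s, and Sirao (1959).

\begin{theorem}\label{thm:CES}
Let $\psi$ be positive, continuous, and non-decreasing. The probability that
$|W(t)-W(s)|\le |t-s|^{1/2}\psi(1/|t-s|)$
for all sufficiently close $s\ne t$ in $[0,1]$ is one if $\int^\infty\psi^3(t)e^{-\psi^2(t)/2}\,dt$ converges, and zero otherwise.
\end{theorem}

Cs\"org\H{o} and R\'ev\'esz (1979) found the corresponding strong law for $D(T,a(T))$ as $T\to\infty$, and its upper classes were studied by Ortega and Wschebor (1984). The work on lower classes that is closest to ours is that of R\'ev\'esz (1982) and Grill (1991); see also R\'ev\'esz (2005, Chapter 7). It locates the lower envelope of $D^2(T,a(T))/a(T)$ up to a bounded term, with bounds on the constant involved. As far as we know, the following has remained unsolved.

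\begin{problem}
Decide, for a given function $f$, whether $\omega(h)\le f(h)$ for arbitrarily small $h$, and whether $D(T,a(T))\le f(T)$ for arbitrarily large $T$.
\end{problem}

One obstacle is the tail of $D$. Let $\varphi$ and $\Psi$ be the standard normal density and tail function. Zholud (2008) proved that for every $T>0$,
\begin{equation}\label{eq:zholud}
\P\Big\{\sup_{0\le s\le T}\ \sup_{0\le t\le1}\big(W(s+t)-W(s)\big)>x\Big\}\sim\mathcal H\,Tx^2\Psi(x)\qquad(x\to\infty),
\end{equation}
and derived a Gumbel law. The constant $\mathcal H$ is defined as a limit of exponential moments. It appears in that form also in Hashorva and Tan (2013) and D\k{e}bicki, Hashorva, and Ji (2016). Such a factor has no effect on Theorem \ref{thm:CES}. For the lower classes it sits in an exponent, so we need its value, together with a rate of convergence.

We prove that $\mathcal H=\sqrt2$, with an exponentially small error in the rate of exceedances (Theorem \ref{thm:tail}). Accordingly, define
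\begin{equation}
\lambda(x):=2\sqrt2\,x\varphi(x)=\frac{2}{\sqrt\pi}\,xe^{-x^2/2}\qquad(x\ge1).
\end{equation}
Our main result is the lower-class counterpart of Theorem \ref{thm:CES}.

\begin{theorem}\label{thm:levy}
Let $f$ be non-decreasing on $(0,1)$, with $f(h)\ge\sqrt h$, and put $g(h):=h^{-1}\lambda(f(h)/\sqrt h)$. If $g(h)\to\infty$ as $h\downarrow0$, then
\[
\P\{\omega(h)\le f(h)\text{ for arbitrarily small }h\}
\]
is zero when
\begin{equation}\label{eq:test1}
\int_0^{1/2}g(h)e^{-g(h)}\log(1/h)\,\frac{dh}{h}
\end{equation}
is finite, and one when it is infinite. If $g$ does not tend to infinity, then the probability is one.
\end{theorem}

\begin{corollary}\label{cor:levy}
With probability one,
\[
\liminf_{h\downarrow0}\left[\frac{\omega^2(h)}{h}-2\log\frac1h-\log\log\frac1h+2\log\log\log\frac1h\right]=\log\frac2\pi.
\]
\end{corollary}

The factor $ge^{-g}$ is familiar from the series test for maxima of i.i.d.\ variables (Barndorff-Nielsen, 1961; Robbins and Siegmund, 1972; Klass, 1985). The additional factor $\log(1/h)$ arises because the increments that exceed $f(h)$ are replaced by others as soon as $\log h$ changes by an amount of order $1/\log(1/h)$.

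The same proof applies at large times. Let $a:[1,\infty)\to(0,\infty)$ satisfy the usual conditions: $a(T)\le T$, and both $a(T)$ and $T/a(T)$ are non-decreasing. We assume also that
\begin{equation}\label{eq:growth}
\lim_{T\to\infty}\frac{\log(T/a(T))}{\log\log\log T}=\infty.
\end{equation}
This allows windows that grow like $T^p$ for $0\le p<1$, or like $T/(\log T)^p$ for $p>0$.

\begin{theorem}\label{thm:CR}
Let $f$ be non-decreasing, with $f\ge\sqrt a$, and put $g(T):=(T/a(T))\,\lambda(f(T)/\sqrt{a(T)})$. If $g(T)\to\infty$, then
\[
\P\{D(T,a(T))\le f(T)\text{ for arbitrarily large }T\}
\]
is zero when
\begin{equation}\label{eq:test2}
\int_1^\infty g(T)e^{-g(T)}\left[\frac{dT}{T}+\log\left(\frac{T}{a(T)}\right)\frac{da(T)}{a(T)}\right]
\end{equation}
is finite, and one when it is infinite. If $g$ does not tend to infinity, then the probability is one.
\end{theorem}

Below, $c$ and $C$ denote positive constants that may change from line to line, and $W(I)$ is the increment of $W$ over an interval $I$.

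\section{A Constant from Two Queues in Tandem}

Let $\beta$ and $\beta'$ be independent standard Brownian motions, and define
\begin{equation}
S(t):=\max_{0\le v\le u\le t}\big(\beta(v)+\beta'(u)-u\big),\qquad F(t):=\E\, e^{S(t)}.
\end{equation}

\begin{theorem}\label{thm:F}
There is a real number $\gamma$ such that $F(t)=\sqrt2\,t+\gamma+O(e^{-t/8})$ as $t\to\infty$.
\end{theorem}

We first obtain the expansion with an unspecified slope.

\begin{lemma}\label{lem:affine}
There are $H$ and $\gamma$ such that $F(t)=Ht+\gamma+O(e^{-t/8})$.
\end{lemma}

\begin{proof}
Let $Y(v,u):=\exp(\beta(v)+\beta'(u)-u)$ for $0\le v\le u$, and let $Y[p,q]$ be its maximum over $p\le v\le u\le q$. Since $\E Y(p,p)=1$, independence of increments gives $\E Y[p,q]=F(q-p)$.

Let $\xi$ be the supremum of $Y(v,u)$ over $v\le1$, and $\zeta$ its supremum over $u\ge t$. For $p,q\in[0,1]$, consider
\[
Y[0,p+t+q]-Y[0,p+t]-Y[p,p+t+q]+Y[p,p+t].
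\]
Grouped by right endpoints, this is a difference of two numbers in $[0,\xi]$. Grouped by left endpoints, it is a difference of two numbers in $[0,\zeta]$. Its absolute value is therefore at most $\xi^{3/4}\zeta^{1/4}$.

The variable $\sup_u(\beta'(u)-u)$ is exponential with rate two, so $\E\xi^{3/2}<\infty$. By the reflection principle,
\[
\E\zeta^{1/2}\le\sum_{n\ge\lfloor t\rfloor}4e^{(n+1)/4-n/2}\le Ce^{-t/4}.
\]
The Cauchy--Schwarz inequality now gives
\[
|F(t+p+q)-F(t+p)-F(t+q)+F(t)|\le Ce^{-t/8}.
\]
Hence $F(t+p)-F(t)$ converges as $t\to\infty$, with error $O(e^{-t/8})$ uniformly in $p\in[0,1]$. The limit is non-negative and additive in $p$, so it has the form $Hp$. Thus the oscillation of $F(s)-Hs$ over $[t,t+1]$ is $O(e^{-t/8})$, and the lemma follows.
\end{proof}

To find $H$ we change the measure. The pair $(U,V)$ below then becomes the tandem-queue diffusion whose stationary density was computed by Harrison (1978). We need only one boundary measure, and we derive it directly by the kernel method (see Fayolle, Iasnogorodski, and Malyshev, 1999).

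\begin{proof}[Proof of Theorem \ref{thm:F}]
Put
\[
M(u):=\max_{v\le u}\beta(v),\qquad X(u):=M(u)+\beta'(u)-u,
\]
and let $U:=M-\beta$ and $V:=S-X$. Then $S$ is the running maximum of $X$. The measure $dM$ is carried by $\{U=0\}$, and $dS$ by $\{V=0\}$.

Let $\Q$ be the law under which $w(u):=\beta(u)-u$ and $w'(u):=\beta'(u)-u$ are independent standard Brownian motions. Its density up to time $u$ is the martingale $Y(u,u)=e^{X(u)-U(u)}$. Therefore
\[
F(t)-1=\E\int_0^te^{X}\,dS=\E_\Q\int_0^te^{U}\,dS.
\]
Define
\[
\nu_t(dy):=\frac1t\,\E_\Q\int_0^t\mathbf 1_{\{U\in dy\}}\,dS,\qquad\psi_t(\theta):=\int_{[0,\infty)} e^{\theta y}\,\nu_t(dy).
\]
Then $\psi_t(1)\to H$. Also $\psi_t(0)\to1$, because $|S(t)-t|\le\max_{[0,t]}|w|+\max_{[0,t]}|w'|$.

We have $dU=dM-dw-du$ and $dV=dS-dM-dw'$. Suppose $q>0$ and $q^2=\theta(2-\theta)$. Then the $du$ terms cancel in It\^o's formula for $e^{\theta U-qV}$. The stochastic integrals are martingales, since $\max_{[0,t]}U$ has Gaussian tails. Hence
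\begin{equation}\label{eq:ito}
\E_\Q e^{\theta U(t)-qV(t)}-1=(\theta+q)\,\E_\Q\int_0^te^{-qV}\,dM-qt\,\psi_t(\theta).
\end{equation}

First let $\theta\in(1,2)$. Since $\E_\Q M(t)=O(t)$, \eqref{eq:ito} shows that $\sup_{t\ge1}\psi_t(\theta)<\infty$. So, along a sequence of times, $\nu_t$ converges weakly to a probability measure, and $\psi_t$ converges on $\{\operatorname{Re}\theta<2\}$ to its transform $\psi$. The function $\psi$ is analytic there, with $\psi(0)=1$ and $\psi(1)=H$.

Next let $\operatorname{Re}\theta=1$, so that $2-\theta=\bar\theta$ and $q=|\theta|$. Under $\Q$, the variable $U(t)$ is stochastically smaller than an exponential variable of rate two. The left side of \eqref{eq:ito} is therefore bounded. The expectation on the right side is real. Dividing by $t(\theta+q)$ and passing to the limit, we find that $\psi(\theta)/(\theta+|\theta|)$ is real. But
\[
\arg(\theta+|\theta|)=\tfrac12\arg\theta=-\arg\sqrt{2-\theta}.
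\]
Thus $\psi(\theta)\sqrt{2-\theta}$ is real on the line $\operatorname{Re}\theta=1$. To the left of that line, $|\psi|\le H$. By Schwarz reflection, $\psi(\theta)\sqrt{2-\theta}$ extends to an entire function that is $O(1+|\theta|^{1/2})$, and so it is constant. Its values at $\theta=1$ and $\theta=0$ give $H=\sqrt2$.
\end{proof}

\section{A Tail Estimate for Brownian Increments}

\begin{theorem}\label{thm:tail}
There is $c_0\in(0,1/200]$ such that, as $x\to\infty$,
\[
\P\{D(B,1)>x\}=\big(B+O(1)\big)\lambda(x)\quad\text{uniformly for }1\le B\le e^{c_0x^2}.
\]
If the absolute value is removed from the definition of $D$, then the same holds with $\lambda/2$ in place of $\lambda$.
\end{theorem}

The proof uses two lemmas. For $p<q\le p+\frac12$, let $\mathcal E[p,q]$ be the event that $W(t)-W(s)>x$ for some pair with $p\le t-1\le s\le q$. We extend $W$ to negative times when necessary.

\begin{lemma}\label{lem:triangle}
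For $\alpha\in\{\frac14,\frac12\}$,
\[
\P(\mathcal E[0,\alpha])=\sqrt2\,\alpha x\varphi(x)+\gamma\Psi(x)+O\big(e^{-cx^2}\varphi(x)\big).
\]
\end{lemma}

\begin{proof}
The event is $\{\xi>x\}$, where $\xi:=W(1)-W(\alpha)+R$ and
\[
R:=\max_{0\le v\le u\le\alpha}\big(W(1+v)-W(1)+W(\alpha)-W(u)\big).
\]
The variable $R$ is independent of $W(1)-W(\alpha)$. For $\theta>0$, scaling and the Cameron--Martin formula give $\E e^{\theta R}=e^{\alpha\theta^2/2}F(\alpha\theta^2)$. Consider the entire function
\[
\mathcal R(\theta):=e^{-\alpha\theta^2/2}\,\E e^{\theta R}-\sqrt2\,\alpha\theta^2-\gamma.
\]
For $y\in[x/2,3x/2]$ and real $z$, Theorem \ref{thm:F} and the bound $|\E e^{(y+iz)R}|\le\E e^{yR}$ yield
\begin{equation}\label{eq:R}
|\mathcal R(y)|\le Ce^{-x^2/128},\qquad|\mathcal R(y+iz)|\le Cx^2e^{z^2/4}.
\end{equation}

Apply the two-constants theorem in the upper and lower halves of the disc $|\theta-x|\le x/20$. When $|z|\le x/40$, the real diameter has harmonic measure at least $1/3$ from $x+iz$. Hence
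\begin{equation}\label{eq:R2}
|\mathcal R(x+iz)|\le Cx^2e^{-x^2/384+x^2/1600}\le Ce^{-x^2/1000}\qquad(|z|\le x/40).
\end{equation}
Finally, invert the transform of $\xi$ along the line $\theta=x+iz$:
\[
\P\{\xi>x\}=\frac{e^{-x^2/2}}{2\pi}\int_{-\infty}^\infty e^{-z^2/2}\,\frac{\sqrt2\,\alpha\theta^2+\gamma+\mathcal R(\theta)}{\theta}\,dz.
\]
The first two terms give $\sqrt2\,\alpha x\varphi(x)+\gamma\Psi(x)$ exactly. For the third, use \eqref{eq:R2} when $|z|\le x/40$, and \eqref{eq:R} otherwise.
\end{proof}

The second lemma is a form of the local estimate in the double-sum method of Pickands (1969). A \emph{cell} is an interval $[jx^{-2},(j+1)x^{-2})$ with $j$ an integer.

\begin{lemma}\label{lem:cells}
Fix $x\ge2$, numbers $k_1,k_2\in[-1,1]$, and four cells. Consider the family of variables $\xi=k_1W(I)+k_2W(J)$ for which the four endpoints of $I$ and $J$ lie in the respective cells. Suppose that some member has variance at most $v\in[\frac12,4]$. Then for $x\le y\le2x$,
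\[
\P\{\text{some member exceeds }y\}\le Cx^{-1}e^{-y^2/(2v)}.
\]
\end{lemma}

\begin{proof}
Delete from $\xi$ the increments inside the four cells. The remainder $\xi_0$ is the same for all members, and has variance at most $v$. Moreover $|\xi-\xi_0|\le\zeta$, where $\zeta$ is twice the sum of the oscillations of $W$ on the cells. The variable $\zeta$ is independent of $\xi_0$, and $\E e^{6x\zeta}\le C$ by scaling.

For all real $z$ we have $\P\{\xi_0>z\}\le2\Psi(z/\sqrt v)$. Also, $\Psi(z-w)\le\Psi(z)e^{(1+z)w}$ for $z,w\ge0$, because $\varphi/\Psi\le1+z$ on $(-\infty,z]$. Thus $\P\{\xi_0>y-\zeta\}\le2\Psi(y/\sqrt v)\,\E e^{6x\zeta}$.
\end{proof}

Let $1\le B\le e^{x^2/200}$, and let $(y,v)$ be $(x,\frac34)$ or $(2x,\frac72)$. Summing over all quadruples of cells, we obtain
\begin{equation}\label{eq:crude}
\begin{split}
&\P\{\xi>y\text{ for some }I,J\subset[0,B]\text{ with }\operatorname{Var}\xi\le v\}\\
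&\qquad\le C(Bx^2)^4e^{-4x^2/7}\le Ce^{-x^2/25}\varphi(x).
\end{split}
\end{equation}

We now extract the rate of exceedances as a difference of two probabilities, as is customary for one-dependent sequences (Haiman, 1999).

\begin{proof}[Proof of Theorem \ref{thm:tail}]
By monotonicity we may take $B=1+(n+1)/4$ with $n\ge1$ an integer. Call $I\subset[0,B]$ \emph{high} if $|I|\le1$ and $W(I)>x$. Let $\mathcal N$ be the event that there is a high interval of length at most $\frac34$, or two high intervals that overlap in length at most $\frac34$. By \eqref{eq:crude}, $\P(\mathcal N)\le Ce^{-x^2/25}\varphi(x)$.

Put $\mathcal A_j:=\mathcal E[\frac j4,\frac{j+2}4]$ and $\mathcal B_j:=\mathcal E[\frac j4,\frac{j+1}4]$. A high interval longer than $\frac34$ causes one of $\mathcal A_{-1},\dots,\mathcal A_n$ to occur. Since $\mathcal B_j\subset\mathcal A_{j-1}\cap\mathcal A_j$, consideration of the first such index gives
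\[
\bigcup_{j=0}^{n-1}(\mathcal A_j\setminus\mathcal B_j)\subset\{\text{a high interval exists}\}\subset\mathcal N\cup\mathcal A_{-1}\cup\bigcup_{j=0}^{n}(\mathcal A_j\setminus\mathcal B_j).
\]

Off $\mathcal N$, the events on the left are disjoint. Indeed, suppose that those with indices $j<k$ both occur. The second provides a high interval $[s',t']$ with $s'>(k+1)/4$. The first provides a high interval $[s,t]$ with $t-1\le k/4$; this is clear if $k\ge j+2$, and follows from the failure of $\mathcal B_k$ if $k=j+1$. These two intervals overlap in length less than $\frac34$.

By Lemma \ref{lem:triangle}, $\P(\mathcal A_{-1})=O(\lambda(x))$ and
\[
\P(\mathcal A_j\setminus\mathcal B_j)=\tfrac14\sqrt2\,x\varphi(x)+O\big(e^{-cx^2}\varphi(x)\big).
\]
If $c_0$ is small, then $n\P(\mathcal N)$ and the sum of these errors are $O(\lambda(x))$. This proves the one-sided statement.

If $W$ and $-W$ have high intervals $I$ and $J$, then $W(I)-W(J)>2x$, while $\operatorname{Var}(W(I)-W(J))\le2$. So the two-sided statement follows from \eqref{eq:crude} and symmetry.
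\end{proof}

\begin{corollary}\label{cor:poisson}
If $x\to\infty$ and $0\le N\lambda(x)\le e^{o(x^2)}$, then
\[
\P\{D(N,1)\le x\}=\exp\big(-N\lambda(x)+o(1)\big).
\]
\end{corollary}

\begin{proof}
Let $B:=e^{c_0x^2/2}$ and $n:=\lfloor N/B\rfloor$. The upper bound follows from Theorem \ref{thm:tail}, applied to $n$ disjoint blocks of length $B$.

For the lower bound use the blocks $[jB,(j+1)B+1]$, $0\le j\le n$. Each contains an exceedance with probability $p=(B+O(1))\lambda(x)$, and these events are one-dependent. If $q_k$ is the probability that none of the first $k$ occurs, then $q_k\ge q_{k-1}-pq_{k-2}$. For $p\le1/5$, induction gives $q_k\ge(1-p-2p^2)q_{k-1}$. It remains to note that $(n+1)p=N\lambda(x)+o(1)$ and $(n+1)p^2\to0$.
\end{proof}

\section{A Correlation Estimate}

We treat both tests together, by following a curve $r\mapsto(T_r,a_r)$ as $r\to\infty$. Write $L=L_r:=\log(T_r/a_r)$. For Theorem \ref{thm:levy}, take $T=1$, $a=h$, and $r=L^2/2$. For Theorem \ref{thm:CR}, take $a=a(T)$ and
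\begin{equation}\label{eq:r}
r=r(T):=\log T+\int_1^T\log\left(\frac t{a(t)}\right)\frac{da(t)}{a(t)}.
\end{equation}
In the latter setting $0\le d\log a\le d\log T$, so $r$ is continuous and strictly increasing, and $\log T\le r=O(\log^2T)$.

In both settings $T$ and $L$ are non-decreasing, $a$ is monotone, and
\begin{equation}\label{eq:dr}
dr=d\log T+L\,|d\log a|.
\end{equation}
Put $G_r:=3\log r$. Then $\log G_r=o(L_r)$; at large times this is \eqref{eq:growth}. For $u\ge\sqrt{a_r}$, define
\[
\Gamma_r(u):=e^{L_r}\lambda(u/\sqrt{a_r}),\qquad A_r(u):=\{D(T_r,a_r)\le u\}.
\]
Note that $\Gamma_r$ is decreasing.

Call $(r,u)$ \emph{admissible} if $1\le\Gamma_r(u)\le2G_r$. From now on $r$ is large, and $o(1)$ terms are uniform over admissible pairs as $r\to\infty$. For such pairs, $x:=u/\sqrt{a_r}$ satisfies $x^2\sim2L_r$. Scaling and Corollary \ref{cor:poisson} give
\begin{equation}\label{eq:one}
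\P(A_r(u))=\exp\big(-\Gamma_r(u)+o(1)\big).
\end{equation}
With $u$ fixed, $d\log\Gamma=d\log T+\frac12(x^2-3)\,d\log a$. By \eqref{eq:dr}, both $L$ and $x^2$ change by $O(1)$ when $r$ does. Hence, for admissible $(r,u)$,
\begin{equation}\label{eq:lip}
|\log\Gamma_{r'}(u)-\log\Gamma_r(u)|\le2|r'-r|\qquad(|r'-r|\le2).
\end{equation}

\begin{theorem}\label{thm:two}
Let $(r,u)$ and $(r',u')$ be admissible, with $d:=r'-r\ge0$. Let $A,A'$ be the corresponding events, and $g,g'$ the corresponding values of $\Gamma$. Then
\begin{align}
\P(A\cap A')&\le\exp\big(-g-g'+C(g\vee g')e^{-cd}+o(1)\big),\label{eq:far}\\
\P(A\cap A')&\le C\exp\big(-(g\wedge g')(1+c(d\wedge1))\big).\label{eq:near}
\end{align}
\end{theorem}

We first compare the exceedances of two windows within one block.

\begin{lemma}\label{lem:overlap}
For $x\ge2$, $b\ge1$, and $1\le B\le e^{c_0x^2}$,
\[
\P\big\{D(B,1)>x,\ D(B,b)>x\sqrt b\big\}\le CB\lambda(x)\,e^{-cx^2(1\wedge\log b)}.
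\]
\end{lemma}

\begin{proof}
On this event there are intervals with $|I|\le1$ and $|J|\le b$, and signs, such that $\xi:=\pm W(I)\pm b^{-1/2}W(J)>2x$. By \eqref{eq:crude} we need only consider $\operatorname{Var}\xi>\frac72$. Then the signs agree, $I$ meets $J$, and $b<2$. With $v_*:=2+2b^{-1/2}$,
\[
v_*-\operatorname{Var}\xi=(1-|I|)+\frac{b-|J|}{b}+\frac{2}{\sqrt b}\big(1-|I\cap J|\big).
\]

Put $\ell:=x^2(b-1)$, and suppose that this deficit lies in $[mx^{-2},(m+1)x^{-2})$ for an integer $m\ge0$. There are $O(Bx^2)$ possible cells for the left end of $I$. Given that cell, there are $O(m+1)$ for its right end and $O(m+1+\ell)$ for the left end of $J$. There are then $O(m+1)$ for the right end of $J$.

Apply Lemma \ref{lem:cells} with $y=2x$ and $v=v_*-mx^{-2}$. Since
\[
\frac{2x^2}{v}\ge\frac{x^2}2+\frac{x^2(4-v)}8\ge\frac{x^2}2+\frac\ell{16}+\frac m8,
\]
the total probability is at most
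\[
CBxe^{-x^2/2-\ell/16}\sum_{m\ge0}(m+1)^2(m+1+\ell)e^{-m/8}\le CB\lambda(x)e^{-\ell/32}.
\]
Finally, $\ell\ge x^2\log b$.
\end{proof}

Scaling turns this into a bound for windows that are arbitrarily close.

\begin{lemma}\label{lem:sep}
Let $E_b:=\{D(Bb,b)>x\sqrt b\}$ and $K>0$. If $x$ and $B$ are large, $2B\le e^{c_0x^2}$, and $0\le x^2\log b\le K$, then
\[
\P(E_1\sd E_b)\ge c_K\,\P(E_1)\,x^2\log b,
\]
where $c_K>0$ depends only on $K$.
\end{lemma}

\begin{proof}
All the events $E_b$ have the same probability, which is at least $B\lambda(x)/2$. By Lemma \ref{lem:overlap}, applied with $2B$, there is $K_0$ such that $\P(E_1\cap E_{b'})\le\frac12\P(E_1)$ whenever $b'\le2$ and $x^2\log b'\ge K_0$. For such $b'$ we have $\P(E_1\sd E_{b'})\ge\P(E_1)$.

Assume $b>1$, and take $b'=b^j$ with $j:=\lceil K_0/(x^2\log b)\rceil$. Then $b'\le2$ for large $x$. By the triangle inequality and scaling,
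\[
\P(E_1)\le\sum_{i=0}^{j-1}\P(E_{b^i}\sd E_{b^{i+1}})=j\,\P(E_1\sd E_b).
\]
The lemma follows with $c_K=1/(K_0+K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Primes refer to $r'$. Put $G:=G_{r'}$, $\tau:=\log(T'/T)$, and $\rho:=|\log(a'/a)|$. Then $g,g'\le2G$, and by \eqref{eq:dr},
\begin{equation}\label{eq:d}
\tau+L\rho\le d\le\tau+L'\rho.
\end{equation}
Let $A''$ be the event that the constraint defining $A'$ holds within $[T,T']$. It is independent of the path on $[0,T]$, and Corollary \ref{cor:poisson} gives
\begin{equation}\label{eq:rest}
\P(A'')=\exp\big(-g'(1-e^{-\tau})+o(1)\big).
\end{equation}
We prove \eqref{eq:far} in three cases.

\emph{Case 1: $e^\tau\ge G^2$.} Here $\P(A\cap A')\le\P(A)\P(A'')=e^{-g-g'+o(1)}$.

\emph{Case 2: the setting of Theorem \ref{thm:levy}, with $\rho\ge\sqrt{L'}$.} Now $a'=ae^{-\rho}$. Cut $[0,1]$ into $k:=\lceil(aa')^{-1/2}\rceil$ equal pieces, and let $\Pi$ be the corresponding polygonal interpolation of $W$. Then $\Pi$ and $W-\Pi$ are independent. Let $\Omega$ be the event that $W$ oscillates by at most $\frac12e^{\rho/8}k^{-1/2}$ on every piece. Since $G=O(\log L')$,
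\[
\P(\Omega^c)\le C\exp\big(L'-ce^{\rho/4}\big)=o(e^{-4G}).
\]

Put $\delta:=e^{-\rho/8}$. On $\Omega$, all increments of $W-\Pi$ are at most $\delta\sqrt a$ in size, and those of $\Pi$ over lengths up to $a'$ are at most $\delta\sqrt{a'}$. So we may replace $W$ by $\Pi$ in $A$ and by $W-\Pi$ in $A'$, use independence, and change back. This gives
\[
\P(A\cap A')\le\P\big(A_r(u+2\delta\sqrt a)\big)\,\P\big(A_{r'}(u'+2\delta\sqrt{a'})\big)+4\P(\Omega^c).
\]
The shifts change $g$ and $g'$ by $O(G\delta\sqrt{L'})=o(1)$. Hence the right side is $e^{-g-g'+o(1)}$.

\emph{Case 3: all other pairs.} Recall that $\rho\le\tau$ at large times. So in either setting $\tau,\rho=o(L')$, and $L\sim L'$. Rescale so that the smaller window is $1$ and the larger is $b:=e^\rho$. Since $G^2b=e^{o(L)}$, we can cut $[0,T]$ into $n$ blocks of equal length $B\in[G^2b,2G^2b]$.

Let $E:=\{D(B,a)>u\}$ and $E':=\{D(B,a')>u'\}$. By Theorem \ref{thm:tail},
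\begin{equation}\label{eq:means}
n\P(E)=g+o(1),\qquad n\P(E')=g'e^{-\tau}+o(1).
\end{equation}
Put $\Theta:=n\P(E\cap E')$. Independence of the blocks and \eqref{eq:rest} give
\begin{equation}\label{eq:theta}
\P(A\cap A')\le\big(1-\P(E\cup E')\big)^n\,\P(A'')\le e^{-g-g'+\Theta+o(1)}.
\end{equation}

By \eqref{eq:means}, $\Theta\le g'e^{-\tau}+o(1)$. Lemma \ref{lem:overlap}, with $x$ the smaller of $u/\sqrt a$ and $u'/\sqrt{a'}$, shows also that
\[
\Theta\le Cb\,(g\vee g')\,e^{-cL'(1\wedge\rho)}.
\]
This is $o(1)$ if $\rho>1$, and at most $C(g\vee g')e^{-cL'\rho}$ otherwise. By \eqref{eq:d}, one of $\tau$ and $L'\rho$ is at least $d/2$. This proves \eqref{eq:far}.

We turn to \eqref{eq:near}, and write $m:=g\wedge g'$. If $g\vee g'\ge2m$, it follows from \eqref{eq:one}. If $g\vee g'<2m$ and $d$ exceeds a large constant $K$, it follows from \eqref{eq:far}. So let $d\le K$. Then $\tau\le K$ and $\rho\le K/L$, and we are in Case 3. By \eqref{eq:means},
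\[
g+g'-\Theta=m+\tfrac12\Lambda+o(1),
\]
where
\[
\Lambda:=|g-g'|+g'(1-e^{-\tau})+n\P(E\sd E').
\]
Clearly $\Lambda\ge cm\tau$. In view of \eqref{eq:d} and \eqref{eq:theta}, it remains to prove that $\Lambda\ge cmL'\rho-o(1)$.

One of $E,E'$ has window $1$. Write it as the event $E_1$ of Lemma \ref{lem:sep}, with threshold $x$, and call the other one $E^*$. Put $g_1:=n\P(E_1)$ and $g^*:=n\P(E^*)$. The event $\{D(B,b)>x\sqrt b\}$ is contained in $E_b$, and it either contains $E^*$ or is contained in it. By Theorem \ref{thm:tail}, $n$ times its probability is $g_1/b+o(1)$. Therefore
\[
n\P(E_b\sd E^*)\le2g_1\rho+|g_1-g^*|+o(1).
\]
By \eqref{eq:means}, $|g_1-g^*|\le|g-g'|+g'(1-e^{-\tau})+o(1)$. The triangle inequality and Lemma \ref{lem:sep} now give
\[
\Lambda\ge n\P(E_1\sd E_b)-2g_1\rho-o(1)\ge g_1\rho\,(cx^2-2)-o(1).
\]
Since $x^2\sim2L'$ and $g_1\ge e^{-K}m-o(1)\ge cm$, the proof is complete.
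\end{proof}

\section{Proof of Theorems \ref{thm:levy} and \ref{thm:CR}}

Regard $f$ and $g$ as functions of $r$, so that $g_r=\Gamma_r(f_r)$, and write $A_r:=A_r(f_r)$. By \eqref{eq:dr}, the integrals \eqref{eq:test1} and \eqref{eq:test2} both take the form
\[
\mathbf I:=\int^\infty g_re^{-g_r}\,dr.
\]
For $1\le m\le2G_r$, let $u(r,m)$ be the solution of $\Gamma_r(u)=m$. Until further notice we assume that $g_r\to\infty$.

\emph{Suppose that $\mathbf I<\infty$.} For large integers $n$, and integers $3\le m\le G_n$, cut $[n,n+1]$ into $m$ closed intervals $J$ of length $1/m$. Let $r_J$ be the endpoint of $J$ at which both $T$ and $a$ are smallest, and put
\[
A(J,m):=A_{r_J}\Big(\max_{r\in J}u(r,m)\Big).
\]
By \eqref{eq:lip} and \eqref{eq:one}, $\P(A(J,m))\le Ce^{-m}$.

Call $(J,m)$ \emph{active} if $m=\lfloor g_r\wedge G_n\rfloor$ for some $r\in J$. For such an $r$ we have $f_r\le u(r,m)$, and so $A_r\subset A(J,m)$. Every large $r$ arises in this way. By the Borel--Cantelli lemma, it suffices to show that $\sum e^{-m}$ converges over the active pairs.

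The pairs with $m=\lfloor G_n\rfloor$ contribute at most $\sum_nG_ne^{1-G_n}<\infty$. For any other active pair there is $r\in J$ with $m\le g_r<m+1$. Translate $J$ by $1/m$ in the direction in which $f$ is non-decreasing. For $r'$ in the translate, \eqref{eq:lip} gives
\[
g_{r'}\le\Gamma_{r'}(f_r)\le(m+1)e^{4/m}\le m+C_1,
\]
where $C_1$ is an absolute constant. For each $m$ these translates have disjoint interiors. The number of such pairs is therefore at most $m$ times the Lebesgue measure of $\{r:g_r\le m+C_1\}$. Their total contribution is at most
\[
\int^\infty\sum_{m\ge(g_r-C_1)\vee3}me^{-m}\,dr\le C\,\mathbf I<\infty.
\]

\emph{Suppose that $\mathbf I=\infty$.} The set where $g_r>G_r$ contributes a finite amount to $\mathbf I$. For large $R<R'$, let $\mathcal S:=\{r\in[R,R']:g_r\le G_r\}$, and define
\[
Z:=\int_{\mathcal S}g_r\mathbf 1_{A_r}\,dr,\qquad\mu:=\int_{\mathcal S}g_re^{-g_r}\,dr.
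\]
Then $\mu\to\infty$ as $R'\to\infty$. By \eqref{eq:one}, $\E Z=(1+o(1))\mu$, where $o(1)$ now refers to $R\to\infty$, uniformly in $R'$.

To estimate $\E Z^2$, write $g=g_r$, $g'=g_{r'}$, and $d=|r-r'|$. By \eqref{eq:far}, the pairs with $d\ge g\vee g'$ contribute at most $(1+o(1))\mu^2$. For the remaining pairs we may assume by symmetry that $g\le g'$. The geometric mean of \eqref{eq:near} and the bound $\P(A_{r'})\le Ce^{-g'}$ gives, with $c\le\frac12$,
\[
gg'\,\P(A_r\cap A_{r'})\le Cge^{-g}\cdot g'e^{-(g'-g)/2-cg(d\wedge1)}.
\]
If $d\le1$, the factor after the dot is at most $Cge^{-cgd}$. If $1<d<g'$, it is at most $g'e^{-cg'}\le Ce^{-cd/2}$. Its integral over these $r'$ is thus bounded by a constant. Consequently,
\[
\E Z^2\le(1+o(1))\mu^2+C\mu.
\]
Use $\P\{Z>0\}\ge(\E Z)^2/\E Z^2$, and let $R'\to\infty$. We find that $\bigcup_{r\ge R}A_r$ has probability $1-o(1)$. These events decrease in $R$, so their intersection has probability one.

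\emph{Suppose that $g$ does not tend to infinity.} Choose $k\ge1$ and $r_j\to\infty$ with $g_{r_j}\le k$ and $r_{j+1}-r_j\ge j$. Then $A_{r_j}$ contains $A_{r_j}(u(r_j,k))$. These smaller events have probabilities tending to $e^{-k}$. By \eqref{eq:far}, their pairwise intersections have probability at most $e^{-2k+o(1)}$. The same second-moment inequality shows that infinitely many occur, almost surely.\qed

\begin{proof}[Proof of Corollary \ref{cor:levy}]
We work in both settings. Fix $\theta>0$, and for large $r$ define $f=x\sqrt a$ by $g_r=\theta\log r$. Then
\[
d\log f=\frac12\,d\log a+\frac{1}{x^2-1}\left(dL-\frac{dr}{r\log r}\right).
\]
For the modulus this equals $(\frac12+o(1))\,d\log h$. At large times it is non-negative, because $dL=d\log T-d\log a$ and $dr/(r\log r)=o(1)\,d\log T$. So the tests apply, and $\mathbf I<\infty$ exactly when $\theta>1$. Moreover,
\[
x^2=2L+\log L-2\log\log r+\log(8/\pi)-2\log\theta+o(1).
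\]
Letting $\theta$ tend to one from both sides, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{r\to\infty}\left[\frac{D^2(T_r,a_r)}{a_r}-2L_r-\log L_r+2\log\log r\right]=\log\frac8\pi\quad\text{a.s.}
\end{equation}
For the modulus, $\log\log r=\log\log L+\log2+o(1)$, and the corollary follows.
\end{proof}

\section{Epilogue}

\subsection{Explicit Constants}
Let $D^+$ be defined as $D$ is, without the absolute value. The supremum in \eqref{eq:zholud} lies between $D^+(T,1)$ and $D^+(T+1,1)$. Theorem \ref{thm:tail} thus gives $\mathcal HT=\sqrt2\,T+O(1)$ for all $T\ge1$, and so $\mathcal H=\sqrt2$. Corollary \ref{cor:poisson} makes the Gumbel law for the modulus explicit: for every real $y$,
\[
\lim_{h\downarrow0}\P\left\{\frac{\omega^2(h)}h\le2\log\frac1h+\log\log\frac1h+\log\frac8\pi+2y\right\}=\exp(-e^{-y}).
\]

Formulas \eqref{eq:liminf} and \eqref{eq:r} give the constant in the lower envelope for every window covered by Theorem \ref{thm:CR}. For example, if $a(T)=T^p$ and $L=(1-p)\log T$, then almost surely
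\[
\liminf_{T\to\infty}\left[\frac{D^2(T,T^p)}{T^p}-2L-\log L+2\log\log\log T\right]=
\begin{cases}\log(8/\pi),&p=0,\\ \log(2/\pi),&0<p<1.\end{cases}
\]

\subsection{Other Increments}
The proofs of both tests apply unchanged to $D^+$, with $\lambda/2$ in place of $\lambda$. The constant in \eqref{eq:liminf} then becomes $\log(2/\pi)$.

Cs\"org\H{o} and R\'ev\'esz require the left endpoint of an increment to be at most $T-a(T)$. Their statistic lies between $D(T-a,a)$ and $D(T,a)$. Since $T-a(T)$ is non-decreasing, and replacing $T$ by $T-a$ changes an admissible value of $\Gamma$ by $o(1)$, Theorem \ref{thm:CR} holds for that statistic as well.

Two cases are not settled here. One is that of windows so long that \eqref{eq:growth} fails. The other is the supremum over increments of length exactly $a$. That statistic is not monotone in $a$, and the convergence half of our proof uses this monotonicity.

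\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Barndorff-Nielsen, O. (1961). On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables. \emph{Math. Scand.} \textbf{9}, 383--394.

Chung, K. L., P. Erd\H{o}s, and T. Sirao (1959). On the Lipschitz's condition for Brownian motion. \emph{J. Math. Soc. Japan} \textbf{11}, 263--274.

Cs\"org\H{o}, M., and P. R\'ev\'esz (1979). How big are the increments of a Wiener process? \emph{Ann. Probab.} \textbf{7}, 731--737.

D\k{e}bicki, K., E. Hashorva, and L. Ji (2016). Extremes of a class of nonhomogeneous Gaussian random fields. \emph{Ann. Probab.} \textbf{44}, 984--1012.

Fayolle, G., R. Iasnogorodski, and V. Malyshev (1999). \emph{Random Walks in the Quarter-Plane}. Springer, Berlin.

Grill, K. (1991). On the increments of the Wiener process. \emph{Studia Sci. Math. Hungar.} \textbf{26}, 329--354.

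Haiman, G. (1999). First passage time for some stationary processes. \emph{Stochastic Process. Appl.} \textbf{80}, 231--248.

Harrison, J. M. (1978). The diffusion approximation for tandem queues in heavy traffic. \emph{Adv. in Appl. Probab.} \textbf{10}, 886--905.

Hashorva, E., and Z. Tan (2013). Large deviations of Shepp statistics for fractional Brownian motion. arXiv:1306.1998.

Klass, M. J. (1985). The Robbins--Siegmund series criterion for partial maxima. \emph{Ann. Probab.} \textbf{13}, 1369--1370.

L\'evy, P. (1937). \emph{Th\'eorie de l'addition des variables al\'eatoires}. Gauthier-Villars, Paris.

Ortega, J., and M. Wschebor (1984). On the increments of the Wiener process. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{65}, 329--339.

Pickands, J., III (1969). Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} \textbf{145}, 51--73.

R\'ev\'esz, P. (1982). On the increments of Wiener and related processes. \emph{Ann. Probab.} \textbf{10}, 613--622.

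R\'ev\'esz, P. (2005). \emph{Random Walk in Random and Non-Random Environments}, second edition. World Scientific, Hackensack, NJ.

Robbins, H., and D. Siegmund (1972). On the law of the iterated logarithm for maxima and minima. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{3}, 51--70.

Zholud, D. (2008). Extremes of Shepp statistics for the Wiener process. \emph{Extremes} \textbf{11}, 339--351.

\endgroup
\end{document}
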